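\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\Uh}{U_\hbar\fsl_n}
\newcommand{\hext}[1]{#1[\![\hbar]\!]}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\half}{\tfrac12}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\title[An elementary proof of the Appel--Gautam isomorphism]
{An elementary proof of the isomorphism between\\ quantum and classical $\fsl_n$}
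\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appel and Gautam obtained an explicit algebra isomorphism
$\Uh\to\hext{U\fsl_n}$ by passing through the quantum loop algebra and the
Yangian. We prove their theorem directly, using only textbook facts about
finite--dimensional representations of $\gl_n$. The relation for $[E_k,F_l]$
follows from a Schur complement and a residue computation, and it forces the
quantum Serre relations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The quantum group $U_\hbar\g$ of a complex semisimple Lie algebra $\g$ is
isomorphic to $\hext{U\g}$ as an algebra \cite{drinfeld}. Drinfeld's argument
for this is cohomological and produces no formula. For $\g=\fsl_n$, a formula
was found by Appel and Gautam \cite[Thm.~2.5]{AG}. Their isomorphism $\varphi$
is written in terms of quantum minors and of the roots of the principal ones,
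and it depends on a factorization $G^+(y)G^+(-y)=(e^{y/2}-e^{-y/2})/y$.

In this paper, we give a short, self--contained proof of their theorem, for
every $n$ and every such factorization. The statement is Theorem
\ref{ssec:iso}. It corrects one misprinted sign in \cite{AG}, as explained in
Section \ref{ssec:rems}.

\subsection{}
In \cite{AG}, the map $\varphi$ is a composition
\[
\Uh\longrightarrow U_\hbar L\fsl_n\longrightarrow
\widehat{Y_\hbar\fsl_n}\longrightarrow\hext{U\fsl_n}.
\]
The middle arrow requires the work of Gautam and Toledano Laredo \cite{GTL1}.
The last one requires checking Drinfeld's relations for the Yangian, which is
done with $R$--matrices and a reduction to ranks $1$ and $2$. Xu later recovered
$\varphi$, for the factorization given by the gamma function, from the Stokes
matrices of a quantum confluent hypergeometric system \cite[\S6.4]{xu}.

One could also compare $\varphi$ with the $q$--analogue of the Gelfand--Tsetlin
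formulae \cite{jimbo,UTS}. This only moves the difficulty, since one must then
establish those formulae as well as their classical counterparts.

\subsection{}
Our argument runs as follows. On a finite--dimensional module, the roots
$z_{k1},\dots,z_{kk}$ of the $k^{\text{th}}$ principal minor $p_k(u)$ are
commuting operators, which record highest weights for $\gl_k$. Each Chevalley
generator $x_k^\pm$ is a sum of operators $x^\pm_{ki}$, where $x^\pm_{ki}$
shifts $z_{ki}$ by $\pm1$ and fixes the other roots. The map $\varphi$ just
multiplies each $x^\pm_{ki}$ by a function of the roots. Three observations
then give the relations.
\begin{enumerate}
\item Raising and lowering operators attached to different roots commute. They
still do after rescaling, because the scaling factors are the row products and
the column products of a single matrix.
\item The products $x^+_{ki}x^-_{ki}$ and $-x^-_{ki}x^+_{ki}$ are the
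coefficients in a partial fraction expansion of
$p_{k-1}(u)p_{k+1}(u)/p_k(u+\half)p_k(u-\half)$. Rescaling turns each linear
factor of this function into a hyperbolic sine. The sum of the residues then
changes from $h_k$ to $(q^{h_k}-q^{-h_k})/(q-q^{-1})$.
\item The leading coefficient of a non--zero Serre expression would be a lowest
weight vector of positive weight in a finite--dimensional $\fsl_2$--module.
\end{enumerate}
We need no Yangians, $R$--matrices or Gelfand--Tsetlin formulae, and we do not
assume that $\Uh$ is flat. The facts that we quote are listed in Section
\ref{ssec:usl}.

\subsection{}
The formula for $\varphi$ is due to Appel and Gautam, and most of our tools
have precedents. Rescaling classical generators to obtain quantum ones goes back
to the deforming maps for $\fsl_2$ \cite{CZ}; see \cite{sciarrino} for the
symmetric representations of $\fsl_n$. The splitting into shift operators is
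familiar from the theory of characteristic identities \cite{green}.

The statements of Section \ref{sec:minors} are known, see \cite[Ch.~1]{molev}
and \cite[\S\S4--5]{AG}, and we reprove them from scratch. In particular,
Proposition \ref{ssec:schur} is the image in $U\fsl_n$ of one Yangian relation.
Its proof is in the spirit of the Gauss decomposition of \cite{BK}, and the
double antisymmetrization in Lemma \ref{ssec:rowcol} is that of \cite{IU}.

Steps (1) and (2) above are counterparts of conditions (A) and (B) of
\cite{GTL1}, and contour integrals are used for a similar purpose in
\cite{GTL2}. Step (3) adapts the usual reason why Serre relations hold on
integrable modules. Our contribution is to show that these few ingredients
already prove the theorem.

\subsection{Outline of the paper}
Section \ref{sec:main} states the theorem and reduces it to the defining
relations of $\Uh$. Section \ref{sec:minors} proves the identities between
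quantum minors that we need. Section \ref{sec:shift} rewrites them in terms of
shift operators. The relations are verified in Section \ref{sec:rel}.

\section{The Appel--Gautam isomorphism}\label{sec:main}

In this section, we fix conventions, write down the map $\varphi$, and deduce
the main theorem from the results of Section \ref{sec:rel}.

\subsection{Notations}
Fix $n\geqslant2$ and put $\bfI=\{1,\dots,n-1\}$. The Cartan matrix is
$a_{ij}=2\delta_{ij}-\delta_{|i-j|,1}$. With $\hbar$ a formal variable, we write
\[
q=e^{\hbar/2},\qquad [y]_q=\frac{q^y-q^{-y}}{q-q^{-1}},\qquad
\kappa=\frac{\hbar}{q-q^{-1}}.
\]

\subsection{Quantum group}
The algebra $\Uh$ is the quotient of
$\hext{\C\langle H_i,E_i,F_i : i\in\bfI\rangle}$ by the $\hbar$--adically closed
ideal generated by the relations
\begin{itemize}
\item[(QG1)] $[H_i,H_j]=0$;
\item[(QG2)] $[H_i,E_j]=a_{ij}E_j$ and $[H_i,F_j]=-a_{ij}F_j$;
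\item[(QG3)] $[E_i,F_j]=\delta_{ij}[H_i]_q$;
\item[(QG4)] for $X=E$ and for $X=F$: $[X_i,X_j]=0$ if $a_{ij}=0$, and
\[
X_i^2X_j-[2]_qX_iX_jX_i+X_jX_i^2=0\qquad\text{if }a_{ij}=-1.
\]
\end{itemize}
By construction, it is $\hbar$--adically complete and separated.

\subsection{Enveloping algebra}\label{ssec:usl}
Write $U=U\fsl_n$. Let $e_{ab}\in\fsl_n$ be the image of the matrix unit under
the Lie algebra map $\gl_n\to\fsl_n$, $X\mapsto X-\frac1n\operatorname{tr}(X)$.
Thus $[e_{ab},e_{cd}]=\delta_{bc}e_{ad}-\delta_{ad}e_{cb}$ for all indices. Put
\[
x_k^+=e_{k,k+1},\qquad x_k^-=e_{k+1,k},\qquad h_k=e_{kk}-e_{k+1,k+1},
\]
and let $\h$ be the span of the $h_k$. For $k\leqslant n$, the Lie algebra
$\gl_k$ acts on any $\fsl_n$--module through the $e_{ab}$ with
$a,b\leqslant k$. On a finite--dimensional module this action is completely
reducible, because $\h$ acts diagonalizably.

Besides highest weight theory, we use the following standard facts.
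\begin{itemize}
\item[(F1)] (Serre) The reductions of (QG1)--(QG4) modulo $\hbar$ are a
presentation of $U$ on the generators $h_i,x_i^+,x_i^-$.
\item[(F2)] An element of $U$ which acts by zero on all finite--dimensional
modules is zero \cite[Thm.~2.5.7]{dixmier}.
\item[(F3)] Let $L$ be a simple finite--dimensional $\gl_k$--module of highest
weight $\lambda\in\C^k$, and let $\epsilon_1,\dots,\epsilon_k$ be the standard
basis of $\C^k$. The highest weights of $\C^k\otimes L$ are among the
$\lambda+\epsilon_i$, and those of $(\C^k)^*\otimes L$ are among the
$\lambda-\epsilon_i$ \cite[\S15.3]{FH}.
\end{itemize}

\subsection{Quantum minors}
Put $t_{ab}(u)=u\delta_{ab}-e_{ab}\in U[u]$. For
$\ul a,\ul b\in\{1,\dots,n\}^m$, set
\begin{equation}\label{eq:minor}
\Delta^{\ul a}_{\ul b}(u)=\sum_{\sigma\in\fS_m}(-1)^\sigma\,
t_{a_{\sigma(1)}b_1}(u)\,t_{a_{\sigma(2)}b_2}(u+1)\cdots
t_{a_{\sigma(m)}b_m}(u+m-1),
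\end{equation}
the empty minor being $1$. For $0\leqslant k\leqslant n$, let
\[
p_k(u)=\Delta^{1,\dots,k}_{1,\dots,k}\bigl(u-\tfrac{k-1}2\bigr).
\]
This polynomial is monic of degree $k$. The coefficients of $p_1,\dots,p_n$
commute with one another by Corollary \ref{ssec:comm}. For $k\in\bfI$, we also
set
\begin{align*}
B_k^+(u)&=\sum_{j=1}^k(-1)^{k-j}\,
\Delta^{1,\dots,\widehat j,\dots,k}_{1,\dots,k-1}
\bigl(u-\tfrac{k-1}2\bigr)\,e_{j,k+1},\\
B_k^-(u)&=\sum_{j=1}^k(-1)^{k-j}\,
\Delta^{1,\dots,k-1}_{1,\dots,\widehat j,\dots,k}
\bigl(u-\tfrac{k-3}2\bigr)\,e_{k+1,j},
\end{align*}
where a hat marks an omitted index.

\subsection{Isomorphism $\varphi$}\label{ssec:iso}
Let $G^\pm(y)\in1+y\C[\![y]\!]$ be any series such that $G^-(y)=G^+(-y)$ and
$G^+(y)G^-(y)=(e^{y/2}-e^{-y/2})/y$. Put $G(y)=G^+(\hbar y)$. Then
\begin{equation}\label{eq:S}
S(y):=G(y)G(-y)=\frac{q^y-q^{-y}}{\hbar y},\qquad S(1)=\kappa^{-1}.
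\end{equation}
Write formally $p_k(u)=\prod_{i=1}^k(u-z_{ki})$, and define $\varphi(H_k)=h_k$
and
\begin{equation}\label{eq:phi}
\begin{split}
\varphi(E_k)&=\kappa\sum_{i=1}^k
\frac{g^+_{ki}}{\prod_{c\neq i}(z_{ki}-z_{kc})}\,B_k^+(z_{ki}),\\
\varphi(F_k)&=\kappa\sum_{i=1}^k
\frac{g^-_{ki}}{\prod_{c\neq i}(z_{ki}-z_{kc})}\,B_k^-(z_{ki}),
\end{split}
\end{equation}
where
\begin{equation}\label{eq:g}
g^\pm_{ki}=
\frac{\prod_{a=1}^{k-1}G\bigl(\pm(z_{ki}-z_{k-1,a})-\half\bigr)\,
\prod_{b=1}^{k+1}G\bigl(\pm(z_{ki}-z_{k+1,b})-\half\bigr)}
{\prod_{c\neq i}G\bigl(\pm(z_{ki}-z_{kc})\bigr)\,
G\bigl(\pm(z_{ki}-z_{kc})-1\bigr)}.
\end{equation}

These expressions define elements of $\hext U$ in the following way. Regard the
$z_{li}$ as commuting indeterminates, placed to the left of the coefficients of
$B_k^\pm(u)=\sum_mu^mB^\pm_{k,m}$. Each line of \eqref{eq:phi} becomes
$\sum_{r,m}\hbar^rc_{r,m}(z)B^\pm_{k,m}$, where $c_{r,m}$ is a rational
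function, symmetric in $z_{l1},\dots,z_{ll}$ for each $l$. Its product with
$\prod_{i<j}(z_{ki}-z_{kj})$ is a polynomial, alternating in
$z_{k1},\dots,z_{kk}$. Hence $c_{r,m}$ is itself a polynomial. By symmetry, it is
a polynomial in the coefficients of $p_{k-1},p_k,p_{k+1}$, and so gives an
element of $U$.

\begin{thm}[Appel--Gautam]
These formulae define an isomorphism of $\hext\C$--algebras
$\varphi:\Uh\to\hext{U\fsl_n}$. It is the identity on $\h$, and it reduces to
the identity modulo $\hbar$.
\end{thm}

\subsection{Remarks}\label{ssec:rems}
\begin{enumerate}
\item The matrix used in \cite{AG} has entries $\hbar\,t_{ab}(u/\hbar)$. The
roots there are therefore $\zeta^{(k)}_i=\hbar z_{ki}$, and a factor
$\hbar^{k-1}$ cancels between the minors and the denominators. In this way,
\eqref{eq:phi} is \cite[(2.5)--(2.6)]{AG}, up to the misprint discussed next.

\item The denominator of \cite[(2.6)]{AG} contains
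$G^-(\zeta^{(k)}_i-\zeta^{(k)}_c-\hbar)$, where \eqref{eq:g} has
$G^-(\zeta^{(k)}_i-\zeta^{(k)}_c+\hbar)$. The plus sign is the one that results
from \cite[Cor.~3.5 and Prop.~5.6]{AG}, so \eqref{eq:phi} is the map constructed
in that paper. The correction is necessary: for $n=3$, the printed sign
multiplies the action of $\varphi(F_2)$ on $\C^3$ by $G^-(2\hbar)\neq1$, which
violates (QG3).
\end{enumerate}

\subsection{The case of $\fsl_2$}
This example is not needed later, but it shows the mechanism. For $n=2$ we have
$B^\pm(u)=x^\pm$, $z_{11}=h/2$ and $p_2(u)=u^2-\ell^2$, where
\[
\ell^2=x^+x^-+y_-^2=x^-x^++y_+^2,\qquad y_\pm=(h\pm1)/2.
\]
The formulae read $\varphi(E)=\kappa\,G(y_--\ell)G(y_-+\ell)\,x^+$ and
$\varphi(F)=\kappa\,G(\ell-y_+)G(-\ell-y_+)\,x^-$. Since $x^+y_+=y_-x^+$ and
$\kappa\,yS(y)=[y]_q$, the product $x^+x^-=(\ell-y_-)(\ell+y_-)$ is deformed to
\[
\varphi(E)\varphi(F)=[\ell-y_-]_q[\ell+y_-]_q=[\ell]_q^2-[y_-]_q^2.
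\]
Likewise $\varphi(F)\varphi(E)=[\ell]_q^2-[y_+]_q^2$, and the difference is
$[h]_q$.

\subsection{Proof of Theorem \ref{ssec:iso}}
In Section \ref{ssec:qg12} we show that $\varphi(E_k)\equiv x_k^+$ and
$\varphi(F_k)\equiv x_k^-$ modulo $\hbar$, and that (QG1) and (QG2) are
preserved. Relations (QG3) and (QG4) are proved in Sections \ref{ssec:qg3} and
\ref{ssec:qg4}. Thus $\varphi$ is a homomorphism and, by (F1), its reduction
modulo $\hbar$ is the standard identification $\Uh/\hbar\Uh\cong U$.

Both algebras are complete, so $\varphi$ is surjective by successive
approximation. If $\varphi(a)=0$, then $a=\hbar a'$ for some $a'$, and
$\varphi(a')=0$ because $\hext U$ has no $\hbar$--torsion. Repeating this gives
$a\in\bigcap_m\hbar^m\Uh=0$. \qed

\section{Determinant identities}\label{sec:minors}

In this section, we identify $B_k^\pm(u)$ with a commutator and compute one
further commutator. The parameter $\hbar$ plays no role.

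\subsection{Rows and columns}\label{ssec:rowcol}

\begin{lem}
The minor $\Delta^{\ul a}_{\ul b}(u)$ is alternating in $\ul a$ and in $\ul b$,
and it equals
\[
\nabla^{\ul a}_{\ul b}(u):=\sum_{\sigma\in\fS_m}(-1)^\sigma\,
t_{a_1b_{\sigma(1)}}(u+m-1)\cdots t_{a_mb_{\sigma(m)}}(u).
\]
\end{lem}

\begin{proof}
By definition, $\Delta$ is alternating in $\ul a$ and $\nabla$ is alternating in
$\ul b$. For $m=2$,
\[
\Delta^{a,c}_{b,d}(u)-\nabla^{a,c}_{b,d}(u)
=\delta_{ab}e_{cd}-\delta_{cd}e_{ab}+[e_{ad},e_{cb}]=0,
\]
which proves the lemma in that case. For general $m$, pairing the terms $\sigma$
and $\sigma\circ(r,r+1)$ puts a $2\times2$ minor in positions $r,r+1$. So
$\Delta$ and $\nabla$ are both alternating in both tuples. Consequently
$m!\,\Delta=D(u,\dots,u+m-1)$ and $m!\,\nabla=D(u+m-1,\dots,u)$, where
\[
D(u_1,\dots,u_m)=\sum_{\sigma,\tau\in\fS_m}(-1)^{\sigma\tau}\,
t_{a_{\sigma(1)}b_{\tau(1)}}(u_1)\cdots t_{a_{\sigma(m)}b_{\tau(m)}}(u_m).
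\]
In the coefficient of $\prod_{r\in R}u_r$, the factors in positions $r\in R$ are
Kronecker deltas. Moving them to the front amounts to a substitution
$(\sigma,\tau)\mapsto(\sigma\pi,\tau\pi)$, which preserves the sign. This
coefficient therefore depends only on $|R|$. Hence $D$ is symmetric and
$\Delta=\nabla$.
\end{proof}

Sorting the terms of $\Delta$ and of $\nabla$ by their last factor gives
\begin{align}
\Delta^{\ul a}_{\ul b}(u)
&=\sum_{j=1}^m(-1)^{m-j}\,
\Delta^{\ul a\setminus a_j}_{\ul b\setminus b_m}(u)\,t_{a_jb_m}(u+m-1)
\label{eq:col}\\
&=\sum_{j=1}^m(-1)^{m-j}\,
\Delta^{\ul a\setminus a_m}_{\ul b\setminus b_j}(u+1)\,t_{a_mb_j}(u),
\label{eq:row}
\end{align}
where $\ul a\setminus a_j$ is $\ul a$ without its $j^{\text{th}}$ entry.

\subsection{Commutators with $p_k(u)$}\label{ssec:comm}

\begin{cor}
The polynomial $p_k(u)$ commutes with $e_{rs}$ for $r,s\leqslant k$. In
particular, the coefficients of $p_1,\dots,p_n$ commute. Moreover, for
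$k\in\bfI$,
\begin{equation}\label{eq:B}
B_k^\pm(u)=\pm[x_k^\pm,p_k(u)].
\end{equation}
\end{cor}

\begin{proof}
We have
\begin{equation}\label{eq:ad}
[e_{rs},t_{ab}(u)]=\delta_{as}t_{rb}(u)-\delta_{br}t_{as}(u).
\end{equation}
By the Leibniz rule, $[e_{rs},\Delta^{\ul a}_{\ul b}]$ is the sum of the minors
obtained by changing one upper index $s$ to $r$, minus the sum of those obtained
by changing one lower index $r$ to $s$. Take $\ul a=\ul b=(1,\dots,k)$. For
$r,s\leqslant k$ there are two terms. They cancel if $r=s$, and each has a
repeated index if $r\neq s$. The same rule gives
\[
[x_k^+,\Delta^{1,\dots,k}_{1,\dots,k}]=-\Delta^{1,\dots,k}_{1,\dots,k-1,k+1},
\qquad
[x_k^-,\Delta^{1,\dots,k}_{1,\dots,k}]=\Delta^{1,\dots,k-1,k+1}_{1,\dots,k}.
\]
Expanding the first minor by \eqref{eq:col} and the second by \eqref{eq:row}, at
the argument $u-\frac{k-1}2$, yields \eqref{eq:B}.
\end{proof}

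\subsection{A Schur complement}\label{ssec:schur}
For $k\in\bfI$, consider the Laurent series
\[
\xi_k(u)=\frac{p_{k-1}(u)\,p_{k+1}(u)}{p_k(u+\half)\,p_k(u-\half)}
\in U(\!(u^{-1})\!).
\]

\begin{prop}
We have $\xi_k(u)=1+\bigl[\,p_k(u+\half)^{-1}B_k^+(u+\half),\,x_k^-\bigr]$.
\end{prop}

\begin{proof}
Put $v=u+\frac k2$ and $M_l=(t_{ab}(v))_{a,b\leqslant l}$. This matrix is
invertible over $U(\!(u^{-1})\!)$, by the geometric series. For $b\leqslant l$,
the expansion \eqref{eq:col} of $\Delta^{1,\dots,l}_{1,\dots,l-1,b}(v-l+1)$ reads
\[
\sum_{j=1}^l(-1)^{l-j}\,
\Delta^{1,\dots,\widehat j,\dots,l}_{1,\dots,l-1}(v-l+1)\,t_{jb}(v)
=\delta_{bl}\,p_l\bigl(v-\tfrac{l-1}2\bigr).
\]
So the last row of $M_l^{-1}$ is given by Cramer's rule:
\begin{equation}\label{eq:cramer}
(M_l^{-1})_{lj}=(-1)^{l-j}\,p_l\bigl(v-\tfrac{l-1}2\bigr)^{-1}
\Delta^{1,\dots,\widehat j,\dots,l}_{1,\dots,l-1}(v-l+1).
\end{equation}
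Write
\[
M_{k+1}=\begin{pmatrix}M_k&\mathbf b\\ \mathbf c&d\end{pmatrix},
\qquad N=M_k^{-1},
\]
and let $(\mathbf y,\nu)$ be the last row of $M_{k+1}^{-1}$. The cases $l=k$ and
$l=k+1$ of \eqref{eq:cramer} give
\[
(N\mathbf b)_k=-p_k(u+\half)^{-1}B_k^+(u+\half),\qquad
N_{kk}=\frac{p_{k-1}(u)}{p_k(u+\half)},\qquad
\nu=\frac{p_k(u-\half)}{p_{k+1}(u)}.
\]
From $\mathbf yM_k+\nu\mathbf c=0$ and $\mathbf y\mathbf b+\nu d=1$, we get
$d-\mathbf cN\mathbf b=\nu^{-1}$.

Now apply the derivation $\partial=\ad x_k^-$ entrywise, viewing $\epsilon_k$ as
a column. By \eqref{eq:ad}, $\partial M_k=\epsilon_k\mathbf c$ and
$\partial\mathbf b=\epsilon_kd-M_k\epsilon_k$. Since
$\partial N=-N(\partial M_k)N$,
\[
\partial(N\mathbf b)=N\epsilon_k\,(d-\mathbf cN\mathbf b)-\epsilon_k.
\]
The $k^{\text{th}}$ entry of the left side is the commutator in the statement.
That of the right side is $N_{kk}\nu^{-1}-1=\xi_k(u)-1$.
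\end{proof}

\section{Shift operators}\label{sec:shift}

In this section, we fix a finite--dimensional $\fsl_n$--module $V$ and realize
the roots $z_{ki}$ as operators on it. Elements of $U$ are identified with their
images in $\End(V)$.

\subsection{Roots and shifts}\label{ssec:shift}
Let $\pi_{k,\lambda}$ be the projection of $V$ onto its $\gl_k$--isotypic
component of highest weight $\lambda\in\C^k$; it is zero if there is no such
component. For $1\leqslant i\leqslant k$, define
\[
z_{ki}=\sum_\lambda\bigl(\lambda_i+\tfrac{k+1}2-i\bigr)\pi_{k,\lambda}
\quad(k\leqslant n),\qquad
x^\pm_{ki}=\sum_\lambda\pi_{k,\lambda\pm\epsilon_i}\,x_k^\pm\,\pi_{k,\lambda}
\quad(k<n).
\]
We use $\alpha,\beta,\mu$ for elements of
$\bfJ=\{(k,i):1\leqslant i\leqslant k\leqslant n\}$, and put $|(k,i)|=k$. Whenever
$x_\alpha^\pm$ appears, it is understood that $|\alpha|<n$.

\begin{prop}\hfill
\begin{enumerate}
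\item The $z_\alpha$ are simultaneously diagonalizable and commute with $\h$. The
differences $z_{ki}-z_{kc}$, $c\neq i$, are invertible, and
$p_k(u)=\prod_i(u-z_{ki})$.
\item We have $x_k^\pm=\sum_ix^\pm_{ki}$. Each summand has the same $\h$--weight
as $x_k^\pm$, and
\begin{equation}\label{eq:shift}
x_\alpha^\pm\,z_\beta=(z_\beta\mp\delta_{\alpha\beta})\,x_\alpha^\pm.
\end{equation}
\item If $\alpha\neq\beta$, then $[x_\alpha^+,x_\beta^-]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The projection $\pi_{k,\lambda}$ commutes with $\gl_k$, and with every operator
that commutes with $\gl_k$. It therefore commutes with $\h$, with $x_l^\pm$ for
$l\neq k$, and with $\pi_{l,\lambda'}$ for $l\geqslant k$. So all the projections
commute.

(1) The first claim is now clear, and the second holds because highest weights
are dominant. By Corollary \ref{ssec:comm}, it is enough to check the third on a
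$\gl_k$--highest weight vector, say of weight $\lambda$. Consider a term
$\sigma\neq1$ of \eqref{eq:minor}, and let $r$ be the largest index moved by
$\sigma$. The factors after position $r$ act on the vector by scalars. The factor
$-e_{\sigma(r),r}$ kills it, since $\sigma(r)<r$. The remaining term $\sigma=1$
acts by $\prod_i(u-\frac{k-1}2+i-1-\lambda_i)$, as required.

(2) Under $\ad\gl_k$, the elements $e_{1,k+1},\dots,e_{k,k+1}$ span a copy of
$\C^k$. So if $L\subset V$ is a simple $\gl_k$--submodule, then $x_k^+L$ lies in
a homomorphic image of $\C^k\otimes L$. Similarly, $x_k^-L$ lies in an image of
$(\C^k)^*\otimes L$. Thus (F3) gives $x_k^\pm=\sum_ix^\pm_{ki}$. Equation
\eqref{eq:shift} holds by definition when $|\alpha|=|\beta|$. The case
$|\alpha|\neq|\beta|$ and the claim on weights follow from the first paragraph.

(3) By (2), $\delta_{kl}h_k=\sum_{|\alpha|=k,\,|\beta|=l}[x_\alpha^+,x_\beta^-]$.
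The operators $\ad z_\mu$, $\mu\in\bfJ$, kill the left side, and act on the
summand $(\alpha,\beta)$ by the scalars $\delta_{\mu\alpha}-\delta_{\mu\beta}$.
For $\alpha\neq\beta$, this system of eigenvalues is non--zero and determines the
pair $(\alpha,\beta)$. So that summand vanishes.
\end{proof}

\subsection{Partial fractions}\label{ssec:pf}

\begin{cor}
For $k\in\bfI$, the following identities hold on $V$:
\begin{align}
B_k^\pm(u)&=\sum_{i=1}^k\Bigl(\prod_{c\neq i}(u-z_{kc})\Bigr)x^\pm_{ki},
\label{eq:Bshift}\\
\xi_k(u)&=1+\sum_{i=1}^k\Bigl(\frac1{u-z_{ki}+\half}\,x^+_{ki}x^-_{ki}
-\frac1{u-z_{ki}-\half}\,x^-_{ki}x^+_{ki}\Bigr).\label{eq:xi}
\end{align}
The coefficient of $u^{-1}$ in $\xi_k(u)$ is $h_k$.
\end{cor}

\begin{proof}
By \eqref{eq:shift}, $\pm[x^\pm_{ki},u-z_{kc}]=\delta_{ic}x^\pm_{ki}$. So
\eqref{eq:Bshift} follows from \eqref{eq:B}. Proposition \ref{ssec:schur} now
becomes
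\[
\xi_k(u)=1+\sum_{i,j}\bigl[(u-z_{ki}+\half)^{-1}x^+_{ki},\,x^-_{kj}\bigr].
\]
The terms with $i\neq j$ vanish, since $x^-_{kj}$ then commutes with $z_{ki}$ and
$x^+_{ki}$. Applying \eqref{eq:shift} to the other terms gives \eqref{eq:xi}. The
coefficient of $u^{-1}$ in the last display is $[x_k^+,x_k^-]=h_k$.
\end{proof}

\section{The quantum group relations}\label{sec:rel}

In this section, we check that $\varphi$ respects (QG1)--(QG4). By (F2), applied
to each power of $\hbar$, an identity in $\hext U$ may be verified in
$\hext{\End(V)}$ for an arbitrary $V$ as in Section \ref{sec:shift}.

\subsection{The map $\varphi$ as a rescaling}\label{ssec:rescale}
For $1\leqslant k,l\leqslant n$, set
\[
\gamma_{kl}(y)=\gamma_{lk}(y)=
\begin{cases}
G(y+\half)^{-1}G(y-\half)^{-1}&\text{if }k=l,\\
G(y)&\text{if }|k-l|=1,\\
1&\text{otherwise.}
\end{cases}
\]
For $\alpha\neq\beta$ in $\bfJ$, put
$w_{\alpha\beta}=\gamma_{|\alpha||\beta|}(z_\alpha-z_\beta-\half)$. We rescale the
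raising operators by the row products of $(w_{\alpha\beta})$, and the lowering
operators by its column products:
\[
\sE_\alpha=\kappa\Bigl(\prod_{\mu\neq\alpha}w_{\alpha\mu}\Bigr)x_\alpha^+,
\qquad
\sF_\alpha=\kappa\Bigl(\prod_{\mu\neq\alpha}w_{\mu\alpha}\Bigr)x_\alpha^-.
\]

\begin{lem}
In $\hext{\End(V)}$, we have $\varphi(E_k)=\sum_{|\alpha|=k}\sE_\alpha$ and
$\varphi(F_k)=\sum_{|\alpha|=k}\sF_\alpha$.
\end{lem}

\begin{proof}
By Proposition \ref{ssec:shift}(1), the action of \eqref{eq:phi} on $V$ is
obtained by substituting the operators $z_\alpha$ for the indeterminates, and
this may be done term by term. By \eqref{eq:Bshift},
$B_k^\pm(z_{ki})=\prod_{c\neq i}(z_{ki}-z_{kc})\,x^\pm_{ki}$. Finally,
\eqref{eq:g} says that $g^+_\alpha=\prod_{\mu\neq\alpha}w_{\alpha\mu}$ and
$g^-_\alpha=\prod_{\mu\neq\alpha}w_{\mu\alpha}$.
\end{proof}

\subsection{Proof of (QG1) and (QG2)}\label{ssec:qg12}
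Relation (QG1) is clear. The $w_{\alpha\beta}$ commute with $\h$, so
$\varphi(E_k)$ and $\varphi(F_k)$ have the same weights as $x_k^+$ and $x_k^-$.
This is (QG2). Since $\kappa\equiv w_{\alpha\beta}\equiv1$ modulo $\hbar$, we also
get
\begin{equation}\label{eq:mod}
\varphi(E_k)\equiv x_k^+,\qquad\varphi(F_k)\equiv x_k^-\pmod\hbar.
\end{equation}

\subsection{A residue}\label{ssec:res}
Let $\Res$ denote the coefficient of $u^{-1}$ in the expansion at $u=\infty$,
taken separately for each power of $\hbar$.

\begin{lem}
Let $a_1,\dots,a_m,b_1,\dots,b_m\in\C$ and $s=\sum_r(b_r-a_r)$. Then
\[
\kappa\Res\prod_{r=1}^m\frac{(u-a_r)\,S(u-a_r)}{(u-b_r)\,S(u-b_r)}=[s]_q.
\]
\end{lem}

\begin{proof}
By \eqref{eq:S}, the product is the expansion in $\hbar$ of
\[
\Psi(u)=\prod_r\frac{\sinh(\hbar(u-a_r)/2)}{\sinh(\hbar(u-b_r)/2)}.
\]
Its coefficients are rational functions of $u$ with poles only at the $b_r$. On a
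fixed circle $C$ enclosing the $b_r$, the expansion converges uniformly for small
$\hbar$. So $\Res\Psi$ is the Taylor series of $\frac1{2\pi i}\oint_C\Psi\,du$,
and it suffices to evaluate this integral for small real $\hbar>0$.

For such $\hbar$, all poles of $\Psi$ in the strip
$|\operatorname{Im}u|\leqslant\pi/\hbar$ lie inside $C$. Replace $C$ by the
boundary of the rectangle $|\operatorname{Re}u|\leqslant L$ in this strip. The
horizontal sides cancel, because $\Psi$ has period $2\pi i/\hbar$. On the vertical
sides, $\Psi\to q^{\pm s}$ uniformly as $\operatorname{Re}u\to\pm\infty$. Letting
$L\to\infty$ gives the value $(q^s-q^{-s})/\hbar=\kappa^{-1}[s]_q$.
\end{proof}

\subsection{Proof of (QG3)}\label{ssec:qg3}
Suppose first that $\alpha\neq\beta$. In $\sE_\alpha\sF_\beta$, move $x_\alpha^+$
to the right past $\prod_{\mu\neq\beta}w_{\mu\beta}$. In $\sF_\beta\sE_\alpha$,
move $x_\beta^-$ to the right past $\prod_{\mu\neq\alpha}w_{\alpha\mu}$. By
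\eqref{eq:shift}, in each case only the factor $w_{\alpha\beta}$ changes, and in
each case $z_\alpha-z_\beta$ is replaced in it by $z_\alpha-z_\beta-1$. The two
products thus acquire the same coefficient $W$, and
\[
[\sE_\alpha,\sF_\beta]=W\,[x_\alpha^+,x_\beta^-]=0
\]
by Proposition \ref{ssec:shift}(3). Hence
\begin{equation}\label{eq:diag}
[\varphi(E_k),\varphi(F_l)]=\delta_{kl}\sum_{|\alpha|=k}[\sE_\alpha,\sF_\alpha].
\end{equation}

To compute the remaining sum, put
\[
\Theta_k(u)=\prod_{\mu\in\bfJ}\gamma_{k|\mu|}(u-z_\mu)\,\gamma_{k|\mu|}(z_\mu-u)
=\frac{\prod_aS(u-z_{k-1,a})\,\prod_bS(u-z_{k+1,b})}
{\prod_cS(u-z_{kc}+\half)\,S(u-z_{kc}-\half)}.
\]
Let $|\alpha|=k$. At $u=z_\alpha\pm\half$, the factor $\mu=\alpha$ of
$\Theta_k(u)$ equals $S(1)^{-1}=\kappa$. Therefore \eqref{eq:shift} gives
\begin{align*}
\sE_\alpha\sF_\alpha
&=\kappa^2\prod_{\mu\neq\alpha}\gamma_{k|\mu|}(z_\alpha-z_\mu-\half)\,
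\gamma_{k|\mu|}(z_\mu-z_\alpha+\half)\cdot x_\alpha^+x_\alpha^-\\
&=\kappa\,\Theta_k(z_\alpha-\half)\,x_\alpha^+x_\alpha^-,\\
\sF_\alpha\sE_\alpha
&=\kappa^2\prod_{\mu\neq\alpha}\gamma_{k|\mu|}(z_\mu-z_\alpha-\half)\,
\gamma_{k|\mu|}(z_\alpha-z_\mu+\half)\cdot x_\alpha^-x_\alpha^+\\
&=\kappa\,\Theta_k(z_\alpha+\half)\,x_\alpha^-x_\alpha^+.
\end{align*}
The coefficient of each power of $\hbar$ in $\Theta_k(u)$ is a polynomial in $u$.
So $\Res\Theta_k(u)=0$, and $\Res\bigl(\Theta_k(u)(u-y)^{-1}\bigr)=\Theta_k(y)$
for $y=z_\alpha\pm\half$. Multiplying \eqref{eq:xi} on the left by
$\kappa\,\Theta_k(u)$ and applying $\Res$, we obtain
\[
\sum_{|\alpha|=k}[\sE_\alpha,\sF_\alpha]
=\kappa\Res\bigl(\Theta_k(u)\,\xi_k(u)\bigr).
\]
This step does not require the poles in \eqref{eq:xi} to be distinct.

On a joint eigenspace of the $z_\mu$, the function $\Theta_k\xi_k$ is the product
in Lemma \ref{ssec:res} with $m=2k$. Here the $a_r$ are the eigenvalues of the
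$z_{k\pm1,j}$, and the $b_r$ are those of the $z_{kc}\pm\half$. The number $s$ is
the coefficient of $u^{-1}$ in $\xi_k(u)=\prod_r(u-a_r)/(u-b_r)$. By Corollary
\ref{ssec:pf}, it is the scalar by which $h_k$ acts on this eigenspace. Thus the
sum in \eqref{eq:diag} equals $[h_k]_q$, which proves (QG3).

\subsection{Proof of (QG4)}\label{ssec:qg4}
We now work in $\hext U$, and write $E_i,F_i$ for $\varphi(E_i),\varphi(F_i)$. Fix
$i\neq j$, put $h=h_i$, and let $Z$ be the left side of (QG4) for $X=E$. By (QG2),
\[
[h,Z]=(2-a_{ij})Z.
\]
We claim that $[Z,F_i]=0$. If $a_{ij}=0$, then (QG2) and (QG3) give
$[Z,F_i]=\bigl[[h]_q,E_j\bigr]=0$. If $a_{ij}=-1$, they give
\begin{align*}
[Z,F_i]={}&\bigl([h]_q+[h-2]_q-[2]_q[h-1]_q\bigr)E_iE_j\\
&+\bigl([h+1]_q+[h-1]_q-[2]_q[h]_q\bigr)E_jE_i,
\end{align*}
which vanishes because $[y+1]_q+[y-1]_q=[2]_q[y]_q$.

Suppose that $Z\neq0$, and let $Z_0\in U$ be its first non--zero coefficient in
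$\hbar$. By \eqref{eq:mod}, $[x_i^-,Z_0]=0$, while $Z_0$ has weight $2-a_{ij}>0$
for $\ad h_i$. But $U$ is a union of finite--dimensional modules for the adjoint
action of $\fsl_2=\langle x_i^+,h_i,x_i^-\rangle$, namely the terms of its
standard filtration. In such a module, a non--zero weight vector killed by $x_i^-$
has weight at most $0$. This contradiction shows that $Z=0$.

The substitution $(h_k,E_k,F_k)\mapsto(-h_k,F_k,E_k)$ preserves (QG2) and (QG3).
So the same argument, with the triple $\langle x_i^-,-h_i,x_i^+\rangle$, proves
(QG4) for $X=F$. This completes the proof of Theorem \ref{ssec:iso}.

\end{document}
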